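\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\St}{Stuck}
\newcommand{\down}{{\downarrow}}
\newcommand{\eps}{\varepsilon}

\title{Online Interval Selection Requires Linear Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In any-order online interval selection, intervals arrive in an adversarial order, and an algorithm maintains a set of disjoint intervals with the right to revoke earlier acceptances. Adler and Azar (SODA 1999) gave a constant-competitive randomized algorithm. They asked whether a constant ratio is possible when decisions depend only on the current solution and on bounded additional information. We prove that it is not. On a line with $N$ points, every constant-competitive randomized algorithm needs $\Omega(N)$ bits of memory beyond its current solution, even if it can read an unlimited random seed for free. This bound is tight. On the real line, no number of bits that depends only on the input length is enough. In particular, no barely random algorithm that stores only its solution and its initial random bits is constant-competitive, which answers a question of Borodin and Karavasilis. We also determine, up to constant factors, the randomized competitive ratio for arbitrary weights and unrestricted memory. It is $\Theta(k)$ for $k$ different lengths, and $\Theta(\log\mu)$ when $\mu$ is the smaller of the length ratio and the weight ratio. The previous lower bounds, due to Canetti and Irani (STOC 1995), were $\Omega(\sqrt{k})$ and $\Omega(\sqrt{\log\mu/\log\log\mu})$.
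\end{abstract}

\section{Introduction}

We study online interval selection with revoking. Intervals on the line are presented one at a time, in an order fixed by an adversary. The algorithm must hold a set of pairwise disjoint intervals at all times. It may drop accepted intervals to make room for a new one, but a rejected or dropped interval is lost for good. The objective is the number, or the total weight, of the intervals held at the end. With endpoints restricted to $N$ points, this is preemptive call control on a line.

In the unweighted case, a constant competitive ratio needs both revoking and randomization. The known constant-competitive algorithms also use a third resource: they remember many intervals that they do not hold. Adler and Azar \cite{adler}, who found the first such algorithm, asked whether there are constant-competitive algorithms ``where each decision depends only on the currently active calls and maybe on additional bounded information''. Our main result is that there are none. The additional information has to be as large, up to a constant factor, as a complete description of a solution.

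\medskip\noindent\textbf{Related Work.}
On a line with $N$ points, the unweighted problem has competitive ratio $\Theta(\log N)$ for randomized algorithms without revoking \cite{abfr}, and also for deterministic algorithms with revoking \cite{garay}. The algorithm of Adler and Azar is $16$-competitive and consults the whole history. Azar, Feige and Glasner \cite{afg} obtained a constant ratio on trees. Emek, Halld\'orsson and Ros\'en \cite{ehr} gave a $6$-competitive algorithm for the line that stores $O(OPT)$ intervals besides its solution. This answers the question of Adler and Azar positively if ``bounded'' is read as ``linear in the optimum''.

The closest work to ours is that of Borodin and Karavasilis \cite{bk}. They show that with $k$ different lengths, the best ratio is $2k$ for deterministic algorithms and for randomized algorithms that use only the current solution and fresh random bits. Their adversary repeats an interval until the outcome of the coin flips is nearly certain, so the argument does not apply once a single random bit is remembered. They highlight the following form of the question and leave it open: can a constant ratio be achieved by storing only the current solution and some initial random bits? They also ask about a constant number of writable bits. Such algorithms do succeed in related settings. For example, one initial bit gives ratio $2$ for a single length and arbitrary weights \cite{fung}. Later work on memoryless algorithms concerns random arrival order \cite{bk2,llp}. We know of no earlier superconstant lower bound for unweighted intervals that allows even one remembered random bit.

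For arbitrary weights, Woeginger \cite{woeginger} ruled out a constant deterministic ratio, even when intervals arrive by starting time. In that setting, let $\mu$ be the smaller of the largest-to-smallest length ratio and the largest-to-smallest weight ratio. Canetti and Irani \cite{ci} proved a randomized upper bound of $O(\log\mu)$ and a lower bound of $\Omega(\sqrt{\log\mu/\log\log\mu})$. See \cite{djn,azar15} for later accounts of this gap and \cite{bhm} for a recent overview of the area. For $k$ lengths and any order, \cite{bk} gives a $2k$-competitive algorithm and notes that the lower bound of \cite{ci} is $\Omega(\sqrt{k})$.

\medskip\noindent\textbf{Our results.}
We allow an algorithm to read its current solution, the step number and an unlimited random seed for free.
\begin{itemize}
\item For every $c$ there is a $\delta>0$ such that, for large $N$, no algorithm on $N$ points that keeps $\delta N$ further bits and $\delta N$ further intervals is $c$-competitive (Theorem \ref{thm:main} and Corollary \ref{cor:line}). Hence the linear memory of \cite{ehr} is necessary for \emph{every} constant ratio, and the memory needed is $\Theta(N)$ bits.
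\item On the real line, no algorithm that keeps $g(n)$ bits and $o(n)$ further intervals on inputs of length $n$ is constant-competitive, whatever the function $g$ (Corollary \ref{cor:real}). This answers both of the above questions from \cite{bk}.
\item With arbitrary weights and unrestricted memory, the randomized ratio is at least $k$ for $k$ lengths, and it is $\Theta(\log\mu)$ (Corollary \ref{cor:weights}). The lower bounds hold for arrivals by starting time, so they close the gap of \cite{ci}.
\end{itemize}
The memory bound shows that the ratio is unbounded, but its proof uses compactness and gives no explicit rate of growth.

The main idea is as follows. We show that a competitive algorithm must, with constant probability, keep replacing its interval when it is offered intervals that slide slowly to the left, and must do so in every one of many consecutive slides. An algorithm that remembers no other endpoints cannot tell how far such a slide has carried it. The adversary can therefore route the slides through many disjoint copies of any hard instance. The runs that follow the slides gain almost nothing, and the other runs still face the hard instance. So every lower bound can be improved by a constant factor, and no finite ratio is possible. This argument concerns algorithms that only compare endpoints. Ramsey's theorem and a direct sum argument then extend it to all algorithms with sublinear memory.

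\medskip\noindent\textit{Organization of the paper.}
Section 2 defines the model. Section 3 treats unweighted intervals: it gives a one-bit algorithm, proves the memory lower bound, and draws the consequence for call control. Section 4, which can be read independently, treats arbitrary weights. Section 5 lists open problems.

\section{Preliminaries}

An interval is a set $I=[s(I),f(I))$ with starting point $s(I)$ and finishing point $f(I)>s(I)$. Two intervals \emph{conflict} if they intersect. An instance is a nonempty finite sequence of intervals. It is \emph{on $N$ points} if all endpoints belong to $[N]=\{1,\dots,N\}$.

When $I$ arrives, the algorithm replaces its solution $S$ by a conflict-free subset of $S\cup\{I\}$. It \emph{accepts} $I$ if this subset contains $I$. We write $ALG$ for the value of the final solution and $OPT$ for the offline optimum. An algorithm is \emph{$c$-competitive} if $OPT\le c\E[ALG]$ on every instance, so the adversary is oblivious. Our lower bounds use instances with arbitrarily large optimum, and an additive constant in this definition would not affect them.

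\begin{definition}[Bounded-memory algorithm]\label{def:model}
An algorithm with \emph{$b$ bits and $e$ spare intervals} draws a seed from an arbitrary distribution before the input begins. Its state is a triple $(S,E,M)$, where $S$ is its solution, $E$ is a set of at most $e$ past intervals, and $M\in\{0,1\}^b$. When the $t$-th interval $I$ arrives, the next state $(S',E',M')$ is an arbitrary function of the seed, $t$, $I$ and $(S,E,M)$, subject to $S'\subseteq S\cup\{I\}$ being conflict-free and $E'\subseteq S\cup E\cup\{I\}$.
\end{definition}

The algorithm may know the number of points and the input length in advance. The seed can hold initial random bits, fresh bits for every step, and random hash functions. Thus the case $b=e=0$ already includes the memoryless algorithms of \cite{bk} and every random mixture of them. Logarithms and the entropy $H$ are in base $2$.

\section{Bounded Memory}

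All intervals in this section have weight $1$.

\subsection{One Random Bit}

The lower bound of \cite{bk} keeps the algorithm at a single interval while the optimum grows. We first show that this becomes impossible with one initial random bit. Algorithm \ref{alg:LR} chooses between two one-directional rules in the spirit of \cite{fn,bk}. Its analysis is a labelling argument like Seidenberg's proof of the Erd\H{o}s--Szekeres theorem \cite{seidenberg}.

\begin{algorithm}[H]
\caption{}\label{alg:LR}
\begin{algorithmic}
\State Before the input, choose mode \textsc{Left} or \textsc{Right} with a fair coin.
\For{each arriving interval $I$}
\If{$I$ conflicts with no interval of the solution}
\State Accept $I$
\ElsIf{$I$ conflicts with exactly one interval $J$ of the solution}
\State In mode \textsc{Left}, replace $J$ by $I$ if $f(I)<f(J)$
\State In mode \textsc{Right}, replace $J$ by $I$ if $s(I)>s(J)$
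\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:sqrt}
Algorithm \ref{alg:LR} satisfies $\E[ALG]\ge\sqrt{OPT}$.
\end{proposition}
\begin{proof}
Run both modes. Accepting an interval without conflict opens a new \emph{slot}, and a replacement reuses a slot. The finishing point of a \textsc{Left} slot never increases, and the starting point of a \textsc{Right} slot never decreases.

Just after $I$ is processed, some \textsc{Left} slot has its finishing point in $(s(I),f(I)]$. Indeed, take the slot of $I$ if $I$ was accepted, and the leftmost conflicting slot otherwise. Symmetrically, some \textsc{Right} slot has its starting point in $[s(I),f(I))$. Label $I$ with this pair of slots. If a later interval $I'$ has the same label, monotonicity gives $s(I')<f(I)$ and $s(I)<f(I')$, so $I$ and $I'$ conflict. Hence $OPT$ is at most the product of the two solution sizes, and their average is at least $\sqrt{OPT}$.
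\end{proof}

Our main theorem says that no number of initial bits gives a constant ratio, and neither does a sublinear number of writable bits.

\begin{theorem}\label{thm:main}
For every $c\ge1$ there are an integer $n$ and a real $\alpha>0$ with the following property. For every $B\ge 0$ there is an $N_0$ such that, for every $K\ge1$, there is a distribution over instances with $nK$ intervals on $N_0K$ points, all with $OPT\ge K$, on which every algorithm with at most $BK$ bits and at most $\alpha K$ spare intervals has
\[
\E[ALG]\le \E[OPT]/c .
\]
\end{theorem}

The next two subsections prove the theorem.

\subsection{Comparison Strategies}

Here all endpoints of an instance are distinct. The \emph{type} of an instance with $n$ intervals is the relative order of its $2n$ endpoints, labelled by arrival index. We consider algorithms that remember everything they have seen, but see only comparisons with the intervals they hold.

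\begin{definition}[Strategy]
When $I$ arrives, the \emph{observation} is the relative order of the endpoints of $I$ and of the intervals in the current solution. The \emph{decision} is the set of arrival indices of the new solution. A \emph{transcript} of length $t$ lists the first $t$ observations and decisions. A \emph{strategy} maps every transcript and next observation to a legal decision.
\end{definition}

Let $\rho_n$ be the largest number for which some distribution over strategies has $\E[ALG]\ge\rho_n\,OPT$ on all instances with at most $n$ intervals. The sequence $\rho_n$ is nonincreasing. Let $\rho$ be its limit. Our goal is to show that $\rho=0$.

\begin{lemma}\label{lem:minimax}
(a) For every $n$ there is a distribution $D_n$ over types with exactly $n$ intervals on which every strategy has $\E[ALG]\le\rho_n\E[OPT]$.

(b) There is a distribution $P$ over strategies with $\E[ALG]\ge\rho\,OPT$ on every instance.
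\end{lemma}
\begin{proof}
(a) The minimax theorem, applied to the finite game with payoff $ALG-\rho_n OPT$, gives such a distribution over types with at most $n$ intervals. Pad each instance to length $n$ with intervals that contain all earlier ones. This does not change $OPT$. A strategy that holds $S$ before the padding ends with at most $\max\{1,|S|\}$ intervals. Another strategy attains this value on the unpadded instance: it simulates the first one, and holds the latest interval whenever the simulated solution is empty. So the bound survives the padding.

(b) The strategies form a countable product of finite sets, so the probability measures on them form a weakly compact set. The measures that meet the requirement on instances with at most $n$ intervals form a nonempty closed subset. These subsets decrease with $n$, so they have a common element.
\end{proof}

Fix $P$ as in part (b). We first study it on a simple family of instances.

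A \emph{word} is a finite sequence of distinct reals, called \emph{letters}. Only their relative order matters. We write $x\oplus y$ for $x$ followed by $y$, with all letters of $y$ placed above all letters of $x$.

\begin{definition}[Staircase]
A \emph{staircase} consists of \emph{closed blocks} $w_1,\dots,w_r$, where $r\ge0$, and an \emph{open block} $w$. Each block is a word. Each closed block has a designated nonempty suffix, its \emph{tail}. The open block may be empty. The staircase describes the following instance.
\begin{itemize}
\item The starting points, in order of arrival, are the letters of $w_1\oplus\dots\oplus w_r\oplus w$.
\item The finishing points of the tail of $w_j$ lie above all letters of $w_j$ and below all letters of later blocks.
\item The remaining finishing points lie above all of the points just described.
\item Within each tail, and among the intervals outside the tails, finishing points decrease in order of arrival.
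\end{itemize}
\end{definition}

The intervals of a block conflict pairwise, and intervals from different tails are disjoint. So $r$ closed blocks have $OPT=r$. Closing the open block, by designating a tail, does not change the type of the instance so far.

\begin{observation}\label{obs:view}
When $I$ arrives in a staircase, call an earlier interval \emph{parked} if it is in the tail of an earlier block, and \emph{live} otherwise. Parked intervals lie to the left of $I$, and live intervals contain $f(I)$. Hence a strategy holds at most one live interval, and loses it when it accepts $I$. Its observation is determined by its transcript so far, by which of its intervals are parked, and by whether the letter of $I$ is above or below that of its live interval, if it has one.
\end{observation}

For a staircase $h$, let $h\oplus x$ be obtained by replacing the open block $w$ by $w\oplus x$. If $w$ is nonempty, let $h\down t$ be obtained by appending $t$ letters to $w$, each immediately below its predecessor, with no earlier letter in between. We call these letters a \emph{descent}. We allow $t=\infty$, an infinite instance being understood through its finite prefixes. Define
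\[
\St(h)=\{\text{strategies that accept only finitely many intervals of } h\down\infty\}.
\]
A set $G$ of strategies is \emph{$\eps$-controlled at $h$} if for every word $x$ there is a nonempty word $y$ such that $P(G\setminus\St(h\oplus x\oplus y))\le\eps$. Informally, whatever happens next, the adversary can get almost all of $G$ stuck again.

An \emph{$m$-slide} is a closed block made of a nonempty \emph{head} followed by a decreasing run of letters. The run is cut into $m$ nonempty consecutive \emph{segments}, and the last segment is the tail. A strategy \emph{follows} the slide if it accepts at least one interval in each segment. The next lemma builds one slide so that the strategies stuck in the previous slide are stuck again.

\begin{lemma}\label{lem:slide}
Let $h_0$ be a staircase with empty open block, and let $m\ge1$ and $\eps>0$. We can append an $m$-slide to $h_0$, obtaining a staircase $h'$ with empty open block, and choose a set $G$ of strategies, so that the following hold. Let $F$ be the set of strategies that follow the new slide.
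\begin{enumerate}
\item[(i)] $P(F\cup G)\ge1-\eps$, and the strategies in $G$ accept nothing in the segments of the slide.
\item[(ii)] $G$ is $6\eps$-controlled at $h'$.
\item[(iii)] If $G_0$ is $\eps_0$-controlled at $h_0$, then $P(G_0\setminus G)\le\eps_0+4\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a staircase $h$, let $\varphi(h)=\sup_y P(\St(h\oplus y))$, taken over nonempty words $y$. Let $v=\inf_x\varphi(h_0\oplus x)$. Choose $x_0$ with $\varphi(h_0\oplus x_0)\le v+\eps$. Then choose a nonempty $y_0$ such that $h=h_0\oplus x_0\oplus y_0$ has $P(\St(h))\ge v-\eps$.

Run the strategies on $h\down\infty$. Let $G\subseteq\St(h)$ be the set of those that accept nothing after the $t_0$-th letter of the descent, where $t_0$ is so large that $P(\St(h)\setminus G)\le\eps/2$. Then
\begin{equation}\label{eq:G}
v-2\eps\le P(G)\le v+\eps .
\end{equation}
Strategies outside $\St(h)$ accept infinitely often. So we can successively choose $t_1<\dots<t_m$, with $t_1>t_0$, such that for each $j$ the following event has probability at most $\eps/(2m)$: the strategy is outside $\St(h)$ and accepts none of the letters $t_{j-1}+1,\dots,t_j$ of the descent. These letters form segment $j$. Let $h_1=h\down t_m$, and obtain $h'$ by closing the open block of $h_1$ with segment $m$ as its tail. This gives (i). Note that $F$ and $G$ are disjoint.

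We claim that, while the block remains open, few strategies outside $G$ can be made stuck:
\begin{equation}\label{eq:key}
P(\St(h_1\oplus y)\setminus G)\le4\eps\qquad\text{for every nonempty word } y.
\end{equation}
Let $h_y$ be obtained from $h_1$ by appending a copy of $y$ to the open block, placed in the gap immediately above the largest letter of segment $m$. We apply Observation \ref{obs:view} twice.

First, consider a strategy in $G$. In both $h\down\infty$ and $h_y\down\infty$, all letters after the prefix $h\down t_0$ lie in the same gap of that prefix, namely the one immediately below its last letter. As long as the strategy accepts none of them, it receives the same observations in the two instances. It accepts none in the first, hence none in the second. So $G\subseteq\St(h_y)$.

Second, consider a strategy in $F$. At the end of $h_1$ its live interval, if any, comes from segment $m$. The letters of segment $m$ and all later letters have the same relative order in $h_y\down\infty$ as in $(h_1\oplus y)\down\infty$. So the strategy behaves identically on these instances, and $F\cap\St(h_1\oplus y)\subseteq\St(h_y)$.

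Now $h_y$ has the form $h_0\oplus x_0\oplus y'$, so $P(\St(h_y))\le v+\eps$. Since $F$ and $G$ are disjoint, \eqref{eq:G} gives $P(F\cap\St(h_1\oplus y))\le3\eps$. Together with (i), this proves \eqref{eq:key}.

For (ii), let $x$ be any word. The staircase $h_1\oplus x$ has the form $h_0\oplus x'$, so $\varphi(h_1\oplus x)\ge v$. Choose $y$ such that $X=\St(h_1\oplus x\oplus y)$ has $P(X)\ge v-\eps$. By \eqref{eq:G} and \eqref{eq:key},
\[
P(G\setminus X)=P(G)-P(X)+P(X\setminus G)\le6\eps .
\]
A strategy in $G$ holds no interval of the new tail, so closing the block does not change any of its later observations. Thus $G\cap X=G\cap\St(h'\oplus x\oplus y)$, and (ii) follows.

For (iii), $h_1$ has the form $h_0\oplus x'$. Hence there is a nonempty $y$ with $P(G_0\setminus\St(h_1\oplus y))\le\eps_0$. Now apply \eqref{eq:key}.
\end{proof}

\begin{lemma}\label{lem:follow}
Suppose $\rho>0$. For every $m\ge1$ there is an infinite staircase of $m$-slides $w_1,w_2,\dots$ such that, with probability at least $\rho/2$, a strategy drawn from $P$ follows all of them.
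\end{lemma}
\begin{proof}
Start from the empty staircase and apply Lemma \ref{lem:slide} repeatedly, with $\eps_r=2^{-r}\rho/22$ for slide $r$. Let $F_r$ and $G_r$ be the resulting sets. Call a strategy \emph{exceptional} if, for some $r$, it lies outside $F_r\cup G_r$ or in $G_r\setminus G_{r+1}$. This has probability at most $\sum_r(7\eps_r+4\eps_{r+1})\le\rho/2$.

A strategy that is not exceptional and fails to follow slide $r$ belongs to $G_{r'}$ for all $r'\ge r$. It accepts intervals from only finitely many tails, so the size of its solution stays bounded. Let $ALG_r\le r$ be the solution size after $r$ slides. Since the optimum is then $r$, bounded convergence gives
\[
\rho\le\limsup_{r\to\infty}\E[ALG_r/r]\le P\Big(\bigcap_rF_r\Big)+\rho/2. \qedhere
\]
\end{proof}

We now hide many hard instances inside these slides.

\begin{theorem}\label{thm:comparison}
$\lim_{n\to\infty}\rho_n=0$.
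\end{theorem}
\begin{proof}
Suppose $\rho>0$, and fix $n$ and $K$. Take the slides $w_1,\dots,w_n$ of Lemma \ref{lem:follow} with $m=3K+3$. Call a strategy a \emph{follower} if it follows all of them in the staircase. Independently of the strategy, draw $K$ independent instances $\theta_1,\dots,\theta_K$ from $D_n$, and place $\theta_i$ inside $(2i,2i+1)$. Let $[s_{i,r},f_{i,r})$ be the $r$-th interval of $\theta_i$.

We build an instance made of $n$ \emph{passes}. Pass $r$ has one interval for each letter of $w_r$, and each interval is a slight perturbation of a \emph{template} (Figure \ref{fig:pass}).
\begin{itemize}
\item The head and the first segment have template $[2K+1,2K+3)$.
\item For $i=K,K-1,\dots,1$ in turn, the next three segments have templates
\begin{equation}\label{eq:templates}
[s_{i,r},\,2i+2),\qquad [s_{i,r},\,f_{i,r}),\qquad [2i-1,\,f_{i,r}).
\end{equation}
\item The last two segments have templates $[r-n-1,\,2)$ and $[r-n-1,\,r-n-\frac12)$.
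\end{itemize}
If $[s',f')$ is the template right after $[s,f)$ in a pass, then
\begin{equation}\label{eq:overlap}
s'\le s<f'\le f .
\end{equation}
Write $w_1\oplus\dots\oplus w_n=(z_1,z_2,\dots)$ with all $z_t\in(0,1)$. If the $t$-th interval has template $[s,f)$, we present $[s+\eta z_t,\,f-\eta t)$. Here $\eta>0$ is so small that unequal template endpoints keep their order. All endpoints are then distinct.

\begin{figure}[H]
\centering
\begin{tikzpicture}[xscale=1.15,yscale=0.36]
\fill[gray!18] (2,0.7) rectangle (3,-8.7);
\fill[gray!18] (4,0.7) rectangle (5,-8.7);
\node at (2.5,1.5) {$\theta_1$};
\node at (4.5,1.5) {$\theta_2$};
\foreach \xa/\xb/\yy in {5/7/0,4.3/6/-1,4.3/4.7/-2,3/4.7/-3,2.2/4/-4,2.2/2.8/-5,1/2.8/-6,-1/2/-7,-1/-0.5/-8}
  \draw[line width=0.5mm] (\xa,\yy) -- (\xb,\yy);
\draw[dotted,line width=0.5mm] (-2,-8) -- (-1.5,-8);
\draw[dotted,line width=0.5mm] (-3,-8) -- (-2.5,-8);
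\draw[->] (7.6,0) -- (7.6,-8) node[midway,right] {time};
\end{tikzpicture}
\caption{The templates of one pass for $K=2$. The tails of earlier passes are dotted.}\label{fig:pass}
\end{figure}

Let $\sigma=\E_{D_n}[OPT]\ge1$. The middle templates in \eqref{eq:templates} show that the new instance has $\E[OPT]\ge K\sigma$. We bound the value of a fixed strategy in two ways.

\medskip\noindent\textit{A follower ends with at most $n$ intervals.}
We show by induction that its transcript is the same as on the staircase. Consider an arrival in pass $r$. The follower accepted an interval in the tail of each earlier pass. So, apart from tail intervals of earlier passes, it holds at most one interval $J$, and $J$ belongs to pass $r$. The earlier tails lie to the left of the new interval, as in the staircase.

During the head and the first segment, $J$ has the same template as the new interval. Hence $J$ contains the new finishing point, and the two starting points compare as their letters do. During a segment $j\ge2$, the interval $J$ comes from segment $j-1$ or $j$. By \eqref{eq:overlap} and the perturbation, $J$ contains the new finishing point and the new interval starts to the left of $J$. In both cases the observation is the one made in the staircase. The follower therefore ends with as many intervals as it does there, which is at most $n$.

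\medskip\noindent\textit{Every strategy $\omega$ ends with at most $\rho_nK\sigma+n+2$ intervals in expectation.}
Fix $i$ and all $\theta_j$ with $j\ne i$. Define a strategy $\omega_i$ for $\theta_i$ as follows. When the $r$-th interval arrives, it simulates $\omega$ on pass $r$. It then holds $[s_{i,r'},f_{i,r'})$ exactly when $\omega$ holds an interval with one of the three templates \eqref{eq:templates} for the pair $(i,r')$.

Each of these templates contains $[s_{i,r'},f_{i,r'})$. So $\omega$ holds at most one interval for each $r'$, and the set held by $\omega_i$ is conflict-free. A dropped interval never returns. Finally, $\omega_i$ can carry out the simulation. Two perturbed endpoints compare as their template endpoints do, with ties broken by the known perturbation. During pass $r$, the only template endpoints in $(2i,2i+1)$ that enter an observation of $\omega$ belong to the $r$-th interval of $\theta_i$ or to intervals that $\omega_i$ held before the pass. Their order is exactly the observation of $\omega_i$.

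By Lemma \ref{lem:minimax}(a), $\omega_i$ holds at most $\rho_n\sigma$ intervals in expectation. The intervals with templates not of the form \eqref{eq:templates} fall into $n+2$ classes of pairwise conflicting intervals. Summing over $i$ gives the stated bound.

\medskip
Followers have probability at least $\rho/2$, so the guarantee of $P$ yields
\[
\rho K\sigma\le\E[ALG]\le(1-\rho/2)\,\rho_nK\sigma+n+2 .
\]
Let $K\to\infty$ and then $n\to\infty$. We obtain $\rho\le(1-\rho/2)\rho$, a contradiction.
\end{proof}

\subsection{General Algorithms}

An algorithm as in Definition \ref{def:model} sees coordinates. It can write information about them into its memory, and it can encode information in its choice of intervals. We show that on many suitably embedded copies of a hard instance, it nevertheless behaves on a typical copy like a distribution over strategies.

Fix a number $n$ of intervals. A type is \emph{consistent} with a transcript if it agrees with all observations in it. A \emph{kernel} $Q$ assigns to each type $\theta$ a distribution over the transcripts of length $n$ consistent with $\theta$. For a transcript $\tau$ of length at most $n$, let $Q(\tau\mid\theta)$ be the probability of beginning with $\tau$. Two types are \emph{adjacent} if they differ by exchanging two consecutive endpoints. The kernel is \emph{$\gamma$-stable} if
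\[
|Q(\tau\mid\theta)-Q(\tau\mid\theta')|\le\gamma
\]
whenever $\theta$ and $\theta'$ are adjacent and both are consistent with $\tau$. The \emph{value} of $Q$ under a distribution $\pi$ over types is the expected size of the final solution.

\begin{lemma}\label{lem:kernel}
For every $c\ge1$ there are $n$, a distribution $\pi$ giving positive probability to every type with $n$ intervals, and $\gamma\in(0,1]$, such that every $\gamma$-stable kernel has value at most $\E_\pi[OPT]/c$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:comparison}, choose $n$ with $\rho_n<1/c$. Obtain $\pi$ by mixing $D_n$ with a small multiple of the uniform distribution, so that every strategy still has value strictly below $\E_\pi[OPT]/c$.

Let $Q$ be $0$-stable. The types consistent with a transcript $\tau$ are the linear extensions of a partial order on the endpoints. Any two linear extensions are joined by a sequence of adjacent ones. So $Q(\tau\mid\theta)$ takes a single value $Q(\tau)$ on these types. Consider the randomized rule that, after transcript $\tau$ and observation $o$, makes decision $d$ with probability $Q(\tau,o,d)/Q(\tau)$, acting arbitrarily if $Q(\tau)=0$. Evaluating at any type consistent with $\tau$ and $o$ shows that these probabilities sum to $1$. The rule generates $Q$ and is a distribution over strategies. Hence $Q$ has value strictly below $\E_\pi[OPT]/c$.

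The kernels form a compact set, and the value is continuous. If the lemma failed for every $\gamma>0$, a limit point of counterexamples would be a $0$-stable kernel of value at least $\E_\pi[OPT]/c$.
\end{proof}

We need two tools. The first is a variant of the order-statistics-indistinguishable sets of Gravin, Sun and Tang \cite{gst}. We include a short proof by Ramsey's theorem, whose use for such reductions goes back to Moran, Snir and Manber \cite{msm}. For $Y=\{y_1<\dots<y_{d'}\}$ and $A\subseteq[d']$, write $Y_A=\{y_j:j\in A\}$.

\begin{lemma}\label{lem:ramsey}
For all $d\le d'$ and $\eps>0$ there are $N_0$, a random $d'$-subset $Y$ of $[N_0]$, and a distribution $\nu$ over $d$-subsets of $[N_0]$, such that $\Pr[Y_A=X]\le(1+\eps)\nu(X)$ for all $d$-subsets $A\subseteq[d']$ and $X\subseteq[N_0]$.
\end{lemma}
\begin{proof}
It suffices to find a law of $Y$ with $\Phi:=\sum_X\max_A\Pr[Y_A=X]\le1+\eps$, and to take $\nu(X)=\max_A\Pr[Y_A=X]/\Phi$. We have $\Phi=\max_g\E\sum_Ag_A(Y_A)$, where $g$ assigns to every $X$ a probability vector $(g_A(X))_A$. By the minimax theorem, the least possible $\Phi$ equals $\max_g\min_Y\sum_Ag_A(Y_A)$.

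Given $g$, colour $X$ by its vector rounded down to multiples of $\eps/\binom{d'}{d}$. The number of colours is bounded independently of $g$ and $N_0$. By Ramsey's theorem, for large $N_0$ there is a $d'$-set $Y$ whose $d$-subsets all have the same colour. For this set, $\sum_Ag_A(Y_A)\le1+\eps$.
\end{proof}

The second tool is a many-copy form of the standard entropy argument for the augmented index problem; compare \cite{mnsw}.

\begin{lemma}\label{lem:index}
Let $(a^i)_{i\in U}$ be random $\ell$-bit strings of joint entropy $\ell|U|-D$. Let $(j_i)_{i\in U}$ be uniform in $[\ell]$, independent of each other and of the strings. Let $\beta_i$ be the conditional expectation of $(-1)^{a^i_{j_i}}$ given all indices $j_{i'}$ and all prefixes $a^{i'}_{<j_{i'}}$, $i'\in U$. Then
\[
\E\sum_{i\in U}\beta_i^2\le\frac{2(D+|U|)}{\sqrt\ell}.
\]
\end{lemma}
\begin{proof}
Let $d_i(t)=1-H\big(a^i_t\mid a^i_{<t},(j_{i'},a^{i'}_{<j_{i'}})_{i'\ne i}\big)\in[0,1]$. For fixed indices, apply the chain rule by revealing all the prefixes first, and then the remaining bits of each string in order. Each prefix bit contributes entropy at most $1$. A bit $a^i_t$ with $t\ge j_i$ is conditioned on at least $a^i_{<t}$ and the other prefixes. Averaging over the indices, and using $\Pr[j_i\le t]=t/\ell$, gives
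\[
\sum_i\sum_t\frac t\ell\,d_i(t)\le D .
\]
Treating $t\le\sqrt\ell$ and $t>\sqrt\ell$ separately, we get $\sum_i\frac1\ell\sum_td_i(t)\le(|U|+D)/\sqrt\ell$. A sign with mean $\beta$ has entropy at most $1-\beta^2/2$, so $\frac1\ell\sum_td_i(t)\ge\E[\beta_i^2]/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $n$, $\pi$ and $\gamma$ from Lemma \ref{lem:kernel}. Put
\[
\kappa=\min_\theta\pi(\theta),\qquad \eps=\gamma/4,\qquad \alpha=\kappa\gamma/8 .
\]
Given $B$, choose $\ell$ with $2(B+2n+2)/\sqrt\ell\le\alpha^2$, and let $L=2^{\ell+1}-1$. Take $N_0$, $Y$ and $\nu$ from Lemma \ref{lem:ramsey} with $d=2n$ and $d'=2n-2+L$.

\medskip\noindent\textit{The instance.}
There are $K$ independent \emph{copies}. Copy $i$ has a type $\theta_i\sim\pi$ and an independent set of endpoints $X_i\sim\nu$, and is shifted by $(i-1)N_0$. The input has $n$ rounds. Round $t$ presents the $t$-th interval of copies $1,\dots,K$ in this order. Clearly $OPT\ge K$ and $\E[OPT]=K\E_\pi[OPT]$.

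It suffices to prove the bound for each fixed seed, so assume that the algorithm is deterministic. Its solutions at the ends of the rounds, restricted to copy $i$, form a legal sequence of decisions for that copy. With the corresponding observations they form a transcript $\tau_i$ consistent with $\theta_i$. Define the kernel
\[
Q(\tau\mid\theta)=\frac1K\sum_{i=1}^K\Pr[\tau_i\text{ begins with }\tau\mid\theta_i=\theta].
\]
Then $\E[ALG]$ is $K$ times the value of $Q$. By Lemma \ref{lem:kernel}, it remains to show that $Q$ is $\gamma$-stable.

Fix a transcript $\tau$ of length $t$ and adjacent types $\theta,\theta'$ consistent with it. They differ in the order of two consecutive endpoints, which must belong to different intervals. Let these be $p$, from interval $u$, and $q$, from interval $v>u$. Name the types so that $p<q$ in $\theta$. Since both types are consistent with $\tau$,
\begin{equation}\label{eq:forgot}
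\text{either } t<v,\ \text{ or in $\tau$ interval $u$ is not held after step } v-1 .
\end{equation}
Let $\mathcal M_i$ be the event that $\tau_i$ begins with $\tau$.

\medskip\noindent\textit{Planting a hidden bit.}
Consider the following way to generate a copy. Independently draw $Y$, a uniform string $a\in\{0,1\}^\ell$ and a uniform index $j\in[\ell]$. Assign the endpoints that precede $p$ and $q$ to the lowest elements of $Y$, and those that follow them to the highest elements, in the order common to $\theta$ and $\theta'$. This leaves $L$ consecutive elements of $Y$. Among these, let $p$ and $q$ have ranks
\[
1+\sum_{r=1}^{\ell}a_r2^{\ell+1-r}\qquad\text{and}\qquad 2^{\ell+1-j}+\sum_{r<j}a_r2^{\ell+1-r},
\]
respectively. Then $p<q$ if $a_j=0$, and $p>q$ if $a_j=1$. So the type is $\theta$ or $\theta'$, each with probability $\frac12$. Note that $p$ depends only on $Y$ and $a$, while $q$ depends only on $Y$, $j$ and $a_{<j}$.

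Given $a$ and $j$, the set of endpoints is $Y_A$ for a fixed $A$. By Lemma \ref{lem:ramsey}, its law given the type is pointwise at most $(1+\eps)\nu$. This has two consequences. First, that law is within total variation distance $\eps$ of $\nu$. Second, $\kappa$ times the law of the whole copy is pointwise at most $\pi\times\nu$. We may therefore generate our instance as follows. Each copy $i$ is independently \emph{planted} with probability $\kappa$, and is then generated as above from its own $Y^i,a^i,j_i$. Otherwise it is drawn from the remaining part of $\pi\times\nu$, normalized.

Let $\chi_i=(-1)^{a^i_{j_i}}$ for planted copies and $\chi_i=0$ for the others. Given that $\theta_i=\theta$, conditioning further on copy $i$ being planted changes the probability of $\mathcal M_i$ by at most $\eps$. The same holds for $\theta'$. Hence
\begin{equation}\label{eq:stable}
|Q(\tau\mid\theta)-Q(\tau\mid\theta')|\le2\eps+\frac2{\kappa K}\,\Big|\E\sum_{i=1}^K\chi_i\mathbf 1_{\mathcal M_i}\Big| .
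\end{equation}

\medskip\noindent\textit{What the algorithm knows about the hidden bits.}
Let $R$ consist of the set of planted copies, their sets $Y^i$, and the complete descriptions of the other copies. Stop the algorithm after round $t_0=\min\{t,v-1\}$. Let $U$ be the set of planted copies whose transcripts agree with $\tau$ up to this round and which now have no spare interval. Let $Z$ consist of the memory $M$, the set $U$, and the indices of the held intervals and of the spare intervals in every copy. Then $H(Z)\le(B+2n+1)K$. No endpoint $q$ has arrived yet, so $Z$ is a function of $R$ and the strings $a^i$.

Let $V$ consist of $R$, $Z$ and the strings of the planted copies outside $U$. Given $R$, the strings of all planted copies are jointly uniform. Revealing $Z$ lowers their entropy by at most $H(Z)$ on average, and revealing each string outside $U$ lowers it by at most $\ell$. Therefore
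\begin{equation}\label{eq:deficit}
H\big((a^i)_{i\in U}\mid V\big)\ge\ell\E|U|-(B+2n+1)K .
\end{equation}
Given $V$, the indices $j_i$ are still uniform and independent of each other and of the strings.

Let $V^+$ consist of $V$, all indices $j_i$, and the prefixes $a^i_{<j_i}$ for $i\in U$. We claim that $V^+$ determines $\mathcal M_i$ for every $i\in U$. If $t<v$, then $t_0=t$ and $\mathcal M_i$ holds by the definition of $U$. Otherwise $t_0=v-1\ge u$. Now $V^+$ determines every endpoint of the instance, except for $p$ in the copies of $U$. In those copies interval $u$ has already arrived, is not spare, and by \eqref{eq:forgot} is not held. So $V^+$ determines the state of the algorithm after round $t_0$ and all later arrivals. It thus determines all later observations and decisions, which proves the claim.

Let $\beta_i=\E[\chi_i\mid V^+]$. Apply Lemma \ref{lem:index} for each value of $V$, and average using \eqref{eq:deficit}:
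\[
\E\sum_{i\in U}\beta_i^2\le\frac{2(B+2n+2)K}{\sqrt\ell}\le\alpha^2K .
\]
By the claim and the Cauchy--Schwarz inequality,
\[
\Big|\E\sum_{i\in U}\chi_i\mathbf 1_{\mathcal M_i}\Big|\le\E\sum_{i\in U}|\beta_i|\le\alpha K .
\]
A planted copy outside $U$ for which $\mathcal M_i$ holds has a spare interval after round $t_0$. There are at most $\alpha K$ such copies. So the right side of \eqref{eq:stable} is at most $2\eps+4\alpha/\kappa=\gamma$, as required.
\end{proof}

\begin{corollary}\label{cor:real}
Let $g$ be any function. No randomized algorithm for intervals on the real line that uses $g(n)$ bits and $o(n)$ spare intervals on inputs of length $n$ is constant-competitive.
\end{corollary}
\begin{proof}
Given $c$, take $n$ and $\alpha$ from Theorem \ref{thm:main}. For large $K$, the algorithm has at most $\alpha K$ spare intervals on inputs of length $nK$. Applying the theorem with $B=g(nK)$ shows that its ratio is at least $c$.
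\end{proof}

\subsection{Connection to Call Control}

Instances on $N$ points are exactly the instances of call control on a path with $N$ vertices. For these, Theorem \ref{thm:main} determines the memory requirement up to a constant factor.

\begin{corollary}\label{cor:line}
For every $c\ge1$ there is a $\delta>0$ such that, for all large $N$, no algorithm on $N$ points with at most $\delta N$ bits and at most $\delta N$ spare intervals is $c$-competitive. On the other hand, ratio $6$ is achievable with $O(N)$ bits and no spare intervals.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} with $2c$ in place of $c$, with $B=1$ and with $K=\lfloor N/N_0\rfloor$. Then $\delta=\min\{1,\alpha\}/(2N_0)$ works.

The upper bound is an encoding of the $6$-competitive algorithm of \cite[Sections 3 and 7]{ehr}. That algorithm handles closed intervals with distinct endpoints, and only compares endpoints. Besides one random colour, it stores a $3$-coloured set of input intervals that covers no point more than twice, and a set of pairwise disjoint intersections of input intervals. Feed it the $t$-th interval $[s,f)$ as $[s+\frac1{t+2},\,f-\frac1{t+2}]$, which preserves conflicts. Every stored interval that starts just after an integer $x$ contains $x+\frac12$, so there are at most three of them. The same holds for those that finish just before $x$. Hence $O(1)$ bits per point record the stored intervals up to rounding, their colours, and the order of their endpoints. A new endpoint is closer to its integer than all earlier ones, so these bits determine every comparison.
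\end{proof}

Since $OPT<N$, and $OPT\to\infty$ on our instances, the corollary also shows that the $O(OPT)$ additional intervals of \cite{ehr} cannot be reduced to $o(OPT)$.

\section{Arbitrary Weights}

We now allow weights and place no restriction on memory. In our instances the weight of an interval is the square root of its length, a case for which Woeginger \cite{woeginger} ruled out a constant deterministic ratio. The adversary offers all lengths at every starting time, and then waits for a random time that equals one of them.

\begin{theorem}\label{thm:weights}
Let $k\ge1$ and $\lambda\ge2$ be integers. Consider instances in which intervals arrive by nondecreasing starting time, and each has length $\lambda^{2j}$ and weight $\lambda^j$ for some $j\in\{0,\dots,k-1\}$. On these instances, every randomized algorithm has competitive ratio at least $k\cdot\frac{\lambda-1}{\lambda+1}$.
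\end{theorem}
\begin{proof}
Let $J_1,\dots,J_T\in\{0,\dots,k-1\}$ be independent, with $\Pr[J_t\ge j]=\lambda^{-j}$ for $0\le j<k$. Put $x_1=0$ and $x_{t+1}=x_t+\lambda^{2J_t}$. In step $t=1,\dots,T$, present the $k$ intervals $[x_t,x_t+\lambda^{2j})$. We call $j$ the \emph{level} of such an interval. The intervals $[x_t,x_{t+1})$ are disjoint, so
\[
\E[OPT]\ge T\E[\lambda^{J_1}]=T\big(1+(k-1)(1-1/\lambda)\big)\ge Tk(1-1/\lambda).
\]

Fix a deterministic algorithm. If after step $t$ it holds an interval of level $j$ that contains $x_t$, give step $t$ the credit
\[
\lambda^j\min\{1,\lambda^{2(J_t-j)}\}.
\]
Otherwise give it no credit. The level $j$ is determined by $J_1,\dots,J_{t-1}$, so it is independent of $J_t$. Given $j$, the expected credit is
\[
\lambda^j\Big(\lambda^{-j}+\sum_{i<j}(1-1/\lambda)\lambda^{-i}\lambda^{2(i-j)}\Big)=1+(1-1/\lambda)\sum_{i<j}\lambda^{i-j}\le1+1/\lambda .
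\]

Let $I$ be an interval of level $j$ in the final solution with $f(I)\le x_{T+1}$. It is covered by the stretches $[x_t,x_{t+1})$ with $x_t\in I$, and it is held after each of these steps. Their lengths $\lambda^{2J_t}$ sum to at least $\lambda^{2j}$, so their credits sum to at least $\lambda^j$. Different intervals of the solution use different steps, and at most one extends beyond $x_{T+1}$. Thus
\[
\E[ALG]\le T(1+1/\lambda)+\lambda^{k-1}.
\]
By averaging, the same bound holds for randomized algorithms. Let $T\to\infty$.
\end{proof}

\begin{corollary}\label{cor:weights}
The following hold both for any-order arrivals and for arrivals by starting time.
\begin{enumerate}
\item[(a)] With $k$ different lengths and arbitrary weights, the best randomized competitive ratio is between $k$ and $2k$.
\item[(b)] With lengths in $[1,\Delta]$ and weights in $[1,W]$, where $\mu=\min\{\Delta,W\}\ge2$, it is $\Theta(\log\mu)$.
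\end{enumerate}
\end{corollary}
\begin{proof}
For (a), let $\lambda\to\infty$ in Theorem \ref{thm:weights}. The upper bound is the $2k$-competitive algorithm of \cite[Section 4]{bk}.

For (b), take $\lambda=2$ and $k=\lfloor\frac12\log\mu\rfloor+1$. All lengths and weights are at most $\mu$, and the ratio is at least $\frac16\log\mu$. The upper bound is due to \cite{ci} for ordered arrivals. The usual classify and randomly select argument gives it in any order, as follows.

If $\mu=W$, choose a weight class $[2^j,2^{j+1})$ uniformly at random and run the unweighted algorithm of \cite{ehr} on it. The ratio is at most $12(\lfloor\log W\rfloor+1)$. If $\mu=\Delta$, choose a length class $[2^j,2^{j+1})$ and a residue modulo $3$ uniformly at random. Put each interval of the class in group $g$, where $g2^j$ is the first multiple of $2^j$ that it contains. Keep the heaviest interval of each group with the chosen residue. Intervals in one group conflict, and intervals in groups at least $3$ apart do not. So the ratio is at most $3(\lfloor\log\Delta\rfloor+1)$.
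\end{proof}

\section{Conclusions \& Open Problems}

A constant competitive ratio for unweighted interval selection requires revoking, randomization, and linear memory beyond the solution. The main remaining question is quantitative. For algorithms that keep only their solution and a seed, the best ratio grows without bound by Theorem \ref{thm:main}, and is at most $\sqrt{OPT}$ by Proposition \ref{prop:sqrt}. We do not know its order of growth, or how it depends on the length of the seed. Similarly, our proof gives no useful estimate of how $\delta$ depends on $c$ in Corollary \ref{cor:line}.

When $N$ is much larger than $OPT$, the algorithm of \cite{ehr} uses $O(OPT\log N)$ bits. Theorem \ref{thm:main} shows that the dependence on $N$ cannot be removed, but it may be possible to reduce it. Finally, for arbitrary weights and $k$ lengths, the exact ratio between $k$ and $2k$ is open.

\end{document}
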